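\documentclass[12pt]{article}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{How Much Collider Bias?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Price and Wharton have proposed that entanglement is retrocausal collider bias, constrained by control of initial conditions. We determine how far this mechanism goes. One local rule reproduces every loop-free quantum experiment exactly, whatever the states, measurements and number of parties. Constraints at the sources also reproduce all experiments with at most $n$ devices, loops included, to any desired accuracy. This takes $O(n\log n)$ hidden bits per wire, which is optimal up to logarithmic factors. However, no fixed causal model works for experiments of every size. For a ring of $M$ Bell pairs, we prove that models of bounded range need $\Theta(M\log M)$ bits of selection to come within statistical distance $1/10$ of quantum theory, whereas a fixed local law supplies only $O(M)$. This result allows hidden variables of any type, and influence in both directions of time. Unlike the earlier no-go theorem for postselected models, it depends on no complexity conjecture.
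\\

\noindent\textbf{Keywords:} Entanglement, collider bias, retrocausality, quantum networks
\end{abstract}

\section{Introduction}

Bell showed that local causes, acting forwards in time, cannot account for the correlations between entangled particles \cite{Bell64}. One response, which goes back to Costa de Beauregard \cite{Costa53}, is to keep the causes local and let some of them act backwards.

Price and Wharton \cite{PW22} give this response a mechanism. If the measurement settings influence the past, the source of the particles is a \emph{collider}, a common effect of independent causes. Preparing the source constrains the collider, and the constraint connects the causes. Their hypothesis, which they label E=CCC, is that entanglement is this connection across a constrained collider. They support it with a game in which Charlie, at the source, sees Alice's and Bob's future choices in a crystal ball. They leave open whether the mechanism can account for entanglement in general.

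Can it? Later papers develop the proposal for two-party Bell experiments, with and without entanglement swapping \cite{PW24,PW25,Price26}. Locally mediated retrocausal models are known for maximally entangled pairs and for GHZ states \cite{WA20,NA24}. Argaman's recent account still lists partial entanglement as a case to be dealt with, and treats a general reformulation as a major open challenge \cite{Argaman26}. In the other direction, Brogioli \cite{Brogioli24} has excluded a large class of postselected models. His argument assumes conjectures from complexity theory, applies to models built from polynomial-time computations, and does not reach models defined by a limit.

Our answer has two halves. Constrained colliders can imitate any finite quantum experiment as closely as we like (Theorems~\ref{thm:tree} and~\ref{thm:blue}). But as experiments grow, the constraint at a typical collider must become more severe (Theorem~\ref{thm:ring}), and the hidden variables must carry more information (Theorem~\ref{thm:info}). We find the first rate up to a constant factor and the second up to logarithms. The first gives our main conclusion, that no fixed local causal model with constrained colliders reproduces quantum theory, even approximately (Theorem~\ref{thm:nolaw}).

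\section{What is a collider model?}

We begin with the things to be explained. Fix a finite catalogue of types of \emph{device}. Each has numbered input and output ports, at least one in all, and each port carries a quantum system of dimension $d$. The device performs a quantum instrument with finitely many outcomes. A \emph{source} is a device without inputs. An \emph{experiment} is a finite connected circuit of devices, with every output joined by a \emph{wire} to an input of a later device. Settings can be represented by a choice of device, or by a die inside a device whose roll is recorded in the outcome.

Write $P$ for the quantum distribution of the list of outcomes, and $Q$ for the distribution given by a model. The model's \emph{error} is the statistical distance $\frac12\sum_o|Q(o)-P(o)|$.

A \emph{causal model with constrained colliders} is a directed acyclic graph of classical variables, each a measurable function of its parents and of its own independent noise. Arrows may point in either direction of time. Some variables are outcomes, and some are yes/no variables that the constraints force to be `yes'. We obtain $Q$ by conditioning on the constraints.\footnote{Price and Wharton distinguish constraint from postselection by the counterfactuals it supports. The probabilities are the same, being those of a subensemble of the unconstrained ensemble \cite{PW25}.} If the constraints have probability $z>0$ in the unconstrained model, we call $\ln(1/z)$ the \emph{selection cost}.

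It is often easier to specify local weights. A \emph{rulebook} consists of a countable set $\Lambda$ of hidden states for wires and, for each type of device, a weight $w(o;\lambda_1,\lambda_2,\dots)\ge0$ depending on its outcome and the states at its ports. In any experiment,
\begin{equation}\label{eq:rule}
Q(o)\ \propto \sum_{\text{states on wires}}\ \prod_{\text{devices }v} w_v(o_v;\text{states at }v).
\end{equation}
This is a discrete version of the local Gibbs fields of \cite{Argaman26}, with zero weights allowed. When $\Lambda$ is finite, we say that the rulebook uses $\log_2|\Lambda|$ bits per wire. Such a rulebook needs nothing beyond the ingredients of E=CCC.

\begin{lemma}\label{lem:back}
Every finite rulebook is realised by a causal model in which all influence between devices runs backwards along the wires, and all constraints are at the sources.
\end{lemma}

\begin{proof}
Multiplying a device's weights by a constant does not change \eqref{eq:rule}, so assume that they sum to at most $1$. Add a failure symbol to $\Lambda$, and work backwards in time. A device other than a source reads its output wires, and draws its outcome and the states of its input wires with probabilities $w$. With the remaining probability, or if it reads a failure, it writes failures on its inputs. A source draws its outcome uniformly and says `yes' with probability $w$, or `no' if it reads a failure. Every failure reaches a source, so conditioning on `yes' at all sources gives \eqref{eq:rule}.
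\end{proof}

\section{When one Charlie is enough}

Suppose that Alice and Bob each guess an outcome at random, and send the corresponding measurement operator back to Charlie. If his state is $\rho$ and he receives $A$ and $B$, he says `yes' with probability $\tr[\rho(A\otimes B)]$. Constraining his answer gives the quantum statistics.

The same idea handles any \emph{loop-free} experiment, meaning one whose wires form a tree when their direction is ignored. This includes local measurements on any multipartite state, sequences of such measurements, and chains and trees of entanglement swapping.\footnote{The proof adapts the familiar method of passing messages along a tree \cite{Pearl88}. Its second half uses the measurement from optimal state estimation \cite{MP95}.}

\begin{theorem}\label{thm:tree}
One rulebook reproduces every loop-free experiment exactly. Each wire carries only an arrow and the density matrix of a single system. For $0<\eps<1$, a finite version with $O(d\log(n/\eps))$ bits per wire has error at most $\eps$ on all loop-free experiments with at most $n$ devices.
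\end{theorem}

\begin{proof}
Represent the operation $\mathcal{E}_o$ of a device by its Choi operator $J_o=\sum_{ij}\ket{i}\bra{j}\otimes\mathcal{E}_o(\ket{i}\bra{j})\ge0$. Then $P(o)$ is obtained by contracting these operators along each wire, with the pairing $(A,B)\mapsto\tr(AB^{T})$.

The arrow on a wire may point to either end. Suppose that exactly one arrow points away from a device, at port $p$. Contract $J_o$ with the density matrices on the other ports, obtaining $\tau\ge0$. Give the device weight $\tr\tau$ if the matrix $\rho$ at $p$ satisfies $\tau=(\tr\tau)\rho$. If all the arrows at a source point inwards, its weight is the contraction of $J_o$ with all the incoming matrices. Every other case has weight zero. Only countably many matrices arise from finitely many applications of this rule, and we restrict $\Lambda$ to these.

A tree has one more device than it has wires. So in a configuration of positive weight exactly one device has no outgoing arrow. It is a source, and all arrows lead to it. Given this source and the outcomes, the matrices are determined from the leaves inwards, and the factors $\tr\tau$ restore their normalisations. The product of the weights is therefore the full contraction $P(o)$. Summing over the choice of source multiplies this by a constant, so $Q=P$.

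For the finite version, put $t=\lceil dn/\eps\rceil$. By Carath\'eodory's theorem, there are at most $\binom{d+t}{d-1}^2$ pure density matrices $\phi_j$, with probabilities $p_j$, such that $\sum_jp_j\phi_j^{\otimes(t+1)}$ equals the Haar average of $\phi^{\otimes(t+1)}$. This average is the projector onto the symmetric subspace, divided by $\binom{d+t}{t+1}$. For pure $\psi$ set $\kappa(j|\psi)=\binom{d+t-1}{t}p_j(\tr\phi_j\psi)^t$. Contracting with $\psi^{\otimes t}$ gives
\[
\sum_j\kappa(j|\psi)\,\phi_j=\frac{I+t\psi}{d+t}.
\]
Extend $\kappa$ to mixed states using a spectral decomposition, and let a device emit $\phi_j$ with weight $(\tr\tau)\,\kappa(j|\tau/\tr\tau)$, or zero if $\tau=0$.

The displayed map is a depolarising channel, and can be moved across the pairing. By multilinearity, $Q$ is thus the quantum distribution with each wire depolarised with probability $d/(d+t)$. The error is at most $nd/(d+t)\le\eps$, and $\log\binom{d+t}{d-1}=O(d\log(n/\eps))$.
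\end{proof}

\section{Closing the ring}

Now seat $M$ players round a table, with a source between each pair of neighbours. Player $j$ receives the second qubit from source $j$ and the first from source $j+1$, and measures them jointly (Figure~\ref{fig:ring}). We call source $j$ and player $j$ together a \emph{cell}. The loop here is spatial: all the sources fire together, and then all the players measure.

\begin{figure}[t]
\centering
\begin{tikzpicture}[thick]
\foreach \j in {1,2,3}{
  \node (s\j) at (3*\j-3,0) {Source \j};
  \node (p\j) at (3*\j-1.5,2) {Player \j};
  \draw (s\j)--(p\j);}
\node (s4) at (9,0) {(Source 1)};
\draw (p1)--(s2); \draw (p2)--(s3); \draw (p3)--(s4);
\draw[->] (-1.5,0)--(-1.5,2) node[above]{Time};
\end{tikzpicture}
\caption{A ring of three cells, cut open at Source 1.}\label{fig:ring}
\end{figure}

Two very small rings already make trouble.\footnote{The argument is an instance of Angluin's covering method in distributed computing \cite{Angluin80}, and is related to the inflation technique \cite{WSF19}.}

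\begin{proposition}\label{prop:small}
No rulebook is exact on all rings of one and two cells.
\end{proposition}

\begin{proof}
Let each source emit $(\ket{00}+i\ket{11})/\sqrt2$, and let each detector click on $(\ket{00}+\ket{11})/\sqrt2$. The amplitude for all detectors to click is $(1+i^M)/2^M$, so the probability is $1/2$ for $M=1$ and $0$ for $M=2$. Let $A(\lambda,\lambda')\ge0$ be the weight of a cell that clicks, summed over its internal wire. The first ring requires $\sum_\lambda A(\lambda,\lambda)>0$. Two clicks in the second then have weight $\sum A(\lambda,\lambda')A(\lambda',\lambda)\ge\sum A(\lambda,\lambda)^2>0$.
\end{proof}

This leaves room for continuous variables and for small errors. To deal with both, we need a harder game.

In the \emph{ring game}, each source emits $(\ket{00}+\ket{11})/\sqrt2$. Each player rolls a die to pick one of the six unitaries
\[
V=(I\pm2i\sigma_\alpha)/\sqrt5,\qquad\alpha=x,y,z,
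\]
and measures in the rotated Bell basis with bras $2^{-1/2}\sum_{a,b}(V\sigma)_{ab}\bra{ab}$, where $\sigma\in\{I,\sigma_x,\sigma_y,\sigma_z\}$. The die is part of the apparatus, so this is a single measurement with $24$ outcomes $o=(V,\sigma)$. Let $R_o$ be the rotation of the Bloch sphere given by $V\sigma$. For given rolls the amplitude is $2^{-M}\tr\prod_jV_j\sigma_j$. A qubit unitary $U$ with rotation $R$ satisfies $|\tr U|^2=1+\tr R$, so
\begin{equation}\label{eq:ring}
P(o_1,\dots,o_M)=24^{-M}(1+\tr G),\qquad G=R_{o_1}\cdots R_{o_M}.
\end{equation}
The four Pauli rotations sum to zero. Hence the outcomes of any proper subset of the players are uniformly distributed.

A single Charlie who saw every outcome could produce \eqref{eq:ring} by keeping one random list in four. And without the dice, that is, with $V=I$, local Charlies could manage too. Each player would guess an outcome and a random Pauli rotation $F_j$, and send $F_j$ back to source $j$ and $F_jR_{o_j}$ to source $j+1$. Each source would insist that its two messages agree. This enforces $G=I$, as \eqref{eq:ring} then requires, at a cost of $\ln4$ per source.

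With the dice, the running product spreads over the whole rotation group. We use the following theorem of Lubotzky, Phillips and Sarnak \cite{LPS86}. Averaging over the six rotations by $\pm\arccos(-3/5)$ about the coordinate axes, which are our six $V$s, is an operator of norm $\sqrt5/3$ on the mean-zero functions in $L^2(S^2)$. Averaging over the Pauli rotations cannot increase this norm. So if $G'$ is a product of $\ell$ independent uniform $R_o$s, the operator $f\mapsto\E\,f\circ G'$ has norm at most $(\sqrt5/3)^\ell$ on those functions.

We need two consequences. First, $(\tr G)^2$ is the sum of the characters of the spherical harmonics of degrees $0$, $1$ and $2$. The last two have uniform means tending to zero, so \eqref{eq:ring} gives
\begin{equation}\label{eq:mean}
\E_P\tr G=1+o(1).
\end{equation}
Second, for unit vectors $a,b$ and $0<\delta\le1$,
\begin{equation}\label{eq:cap}
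\Pr\big[\,|G'a-b|\le\delta\,\big]\le\delta^2+2(\sqrt5/3)^\ell .
\end{equation}
Indeed, on this event $G'$ carries the cap of chordal radius $\delta$ about $a$ into the cap of radius $2\delta$ about $b$. The caps have normalised areas $\delta^2/4$ and $\delta^2$. Their expected overlap is at most $\delta^4/4+(\sqrt5/3)^\ell\delta^2/2$, and we divide by $\delta^2/4$.

\section{How much selection?}

Say that a model of the ring has \emph{range} $K\ge1$ if each cell has its own independent noise, and the outcome and constraint at each cell are functions of the noise within $K$ cells of it. The noise may take values in any probability space. The functions may differ from cell to cell, and may depend on $M$. The range limits only the unconstrained model. Once constraints are imposed, correlations can extend all the way round, as we have just seen.

\begin{theorem}\label{thm:ring}
Fix $K$. For all sufficiently large $M$, every range-$K$ model of the ring game with error at most $1/10$ has selection cost
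\[
\ln(1/z)\ \ge\ \frac{M\ln M}{1000K}.
\]
Conversely, there is a range-$1$ model, constrained only at the sources, with error at most $3/M$ and cost $O(M\ln M)$.
\end{theorem}

The idea is to cut the ring into many blocks. To keep track of $G$, the hidden variables at the ends of a block must often pin down its rotation very precisely. That takes about $\ln M$ units of information at each cut, and only selection can supply them.

\begin{proof}[Proof of the lower bound]
Put
\[
r=2K,\quad L=\lceil2\ln M\rceil,\quad q=\lfloor M/(rL)\rfloor,\quad m=qL,\quad\delta=M^{-1/4}.
\]
Divide the ring into $m$ consecutive segments, each of between $r$ and $2r$ cells, and let $u_i$ be the noise in segment $i\in\mathbb{Z}_m$. Consider segment $i$ shifted along by $K$ cells. Its list of outcomes $e_i$, and the indicator $T_i$ that its constraints hold, are functions of $(u_i,u_{i+1})$. If $\mu$ is the unconstrained product distribution, the constrained distribution is
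\begin{equation}\label{eq:markov}
Q(du)=z^{-1}\prod_iT_i(u_i,u_{i+1})\,\mu(du).
\end{equation}
Its relative entropy is $\KL(Q\|\mu)=\ln(1/z)$. All mutual informations below are taken under $Q$.

\medskip\noindent\emph{Step 1: cheap selection means little information.}
Block $i$ has outcomes $O_i=(e_i,\dots,e_{i+L-1})$ and ends $s_i=(u_i,u_{i+L})$. By \eqref{eq:markov}, the inner outcomes $e_{i+1},\dots,e_{i+L-2}$ are independent of $s_i$ given $(u_{i+1},u_{i+L-1})$. The other two have entropy at most $4r\ln24$ in total. Hence
\[
I(s_i;O_i)\le I(s_i;u_{i+1},u_{i+L-1})+4r\ln24\le D_i+4r\ln24,
\]
where $D_i$ is the relative entropy between the marginals of $Q$ and $\mu$ on $\{i,i+1,i+L-1,i+L\}$. The second inequality holds because mutual information is the least relative entropy to any product distribution.

Each of these four-element sets meets at most eight others, so they fall into nine families of disjoint sets. Relative entropy to a product measure is superadditive over disjoint sets of coordinates. Thus $\sum_iD_i\le9\ln(1/z)$. We can therefore choose a residue class modulo $L$ for which the average $\bar I$ of $I(s_i;O_i)$ satisfies
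\begin{equation}\label{eq:upper}
\bar I\le\frac{9\ln(1/z)}{m}+4r\ln24 .
\end{equation}
From now on we use only the $q$ blocks in this class. They partition the outcomes.

\medskip\noindent\emph{Step 2: rigid blocks need information.}
Let $G_i$ be the product of the rotations in block $i$. Call $s_i$ \emph{rigid} if the matrix $\E_Q[G_i|s_i]$ has operator norm greater than $1-\delta^3$, and let $\pi_i$ be the probability of this. For rigid $s_i$ choose unit vectors $a,b$, the first suitable pair in a fixed countable dense list, with $\E_Q[\langle b,G_ia\rangle|s_i]>1-\delta^3$. The conditional mean of $|G_ia-b|^2$ is then less than $2\delta^3$, so $|G_ia-b|\le\delta$ with conditional probability at least $1-2\delta$.

Call a value of $O_i$ \emph{heavy} if its $Q$-probability exceeds $1/\delta$ times its uniform probability. The heavy values have uniform probability at most $\delta$. Since $O_i$ is uniform under $P$, they have $Q$-probability at most $\delta+1/10$. Let $F$ be the event that $s_i$ is rigid, $|G_ia-b|\le\delta$, and $O_i$ is not heavy. Then
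\[
Q(F)\ge\pi_i-\tfrac1{10}-3\delta .
\]

Now draw $s_i$ and $O_i$ independently from their $Q$-marginals. A block contains at least $L$ cells, and $(\sqrt5/3)^L\le\delta^2$. By \eqref{eq:cap} and the definition of `heavy', $F$ then has probability at most $\delta^{-1}\cdot3\delta^2=3\delta$. Applying the data processing inequality to the indicator of $F$ gives
\begin{equation}\label{eq:lower}
I(s_i;O_i)\ge\Big(\pi_i-\tfrac1{10}-3\delta\Big)\ln\frac1{3\delta}-\ln2 .
\end{equation}

\medskip\noindent\emph{Step 3: many blocks are rigid.}
Condition on the ends of all $q$ blocks. By \eqref{eq:markov} the blocks are then independent, and each depends only on its own ends. Since the trace is cyclic, the conditional mean of $\tr G$ is $\tr\prod_i\E_Q[G_i|s_i]$. This is always at most $3$. If at least a tenth of the blocks are not rigid, it is at most $3\exp(-\delta^3q/10)$, which tends to zero.

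Let $\bar\pi$ be the average of the $\pi_i$. By Markov's inequality, the probability that more than nine tenths of the blocks are rigid is at most $10\bar\pi/9$. So $\E_Q\tr G\le\frac{10}3\bar\pi+o(1)$. On the other hand, $\tr G\in[-1,3]$, so \eqref{eq:mean} and the error bound give $\E_Q\tr G\ge0.6-o(1)$. Hence $\bar\pi\ge0.18-o(1)$.

By \eqref{eq:lower}, $\bar I\ge(0.02-o(1))\ln M$. Since $m=(1-o(1))M/(2K)$, comparison with \eqref{eq:upper} gives $\ln(1/z)\ge(1-o(1))M\ln M/(900K)$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Player $j$ draws an outcome $o_j$, a label $t_j\in\mathbb{Z}_M$ and a rotation $F_j\in SO(3)$, uniformly and independently. She sends $(t_j,F_j)$ back to source $j$, and $(t_j,F_jR_{o_j})$ back to source $j+1$. Source $j+1$ requires $t_{j+1}=t_j+1$. If $t_{j+1}\ne0$, it also requires $\|F_{j+1}-F_jR_{o_j}\|\le M^{-2}$. If $t_{j+1}=0$, it instead says `yes' with probability $\frac14(1+\tr F_{j+1}^{-1}F_jR_{o_j})$.

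The labels pass with probability $M^{1-M}$, and then exactly one source is of the second kind. Going round from it, each of the other $M-1$ tests passes with the same probability $v=\Omega(M^{-6})$, whatever the outcomes and earlier rotations. When all pass, the trace computed by the special source is within $3/M$ of $\tr G$. So the probability of drawing $o$ and meeting all the constraints is
\[
\tfrac14M^{1-M}v^{M-1}\cdot24^{-M}(1+\tr G+\xi_o),\qquad|\xi_o|\le3/M.
\]
Summing over $o$ gives the cost, and normalising gives the error.
\end{proof}

This bears directly on the later form of Price and Wharton's proposal, in which preparation selects one of four equally likely Bell states \cite{PW24,PW25}. Made independently at each source, that selection costs $M\ln4$. For large $M$ this is too little. So no model of bounded range generates the joint distribution of preparations and outcomes in their unconstrained ensemble, when the experiment is the ring game.

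\section{Can one law do it?}

The successful model above changes its rules with $M$. One would expect a law of nature to treat identical devices identically, however many others are in the room.

Let's say that a causal model with constrained colliders follows a \emph{fixed local law} if every cell, in a ring of any size, has the same finite list of variables, with the same equations, noise and constraints, and each variable has its parents in its own cell or the adjacent ones. The variables may be real numbers, wavefunctions or field configurations. The equations need not be computable, and the constraints need not be at the sources.

\begin{theorem}\label{thm:nolaw}
For every fixed local law there are infinitely many $M$ for which, in the ring game, either the constraints have probability zero or the error exceeds $1/10$.
\end{theorem}

\begin{proof}
Let each cell have $K$ variables. A directed path cannot contain two copies of the same variable, because repeating the stretch between them $M$ times round the ring would give a closed directed walk. So paths have fewer than $K$ arrows, and the model has range $K$.

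Suppose that the model succeeds on all large rings. Use segments of exactly $2K$ cells, so that all the $T_i$ in \eqref{eq:markov} are the same function $T$. Let $z_m$ be the probability of the constraints for $m$ segments, and fix a large $m$, so that $z_m>0$. Write $T^{(m-1)}$ for the $(m-1)$-fold composition of the kernel $T$, which takes values in $[0,1]$. Let $\mathcal{H}$ be the integral operator with kernel
\[
h(u,v)=T(u,v)\,T^{(m-1)}(v,u).
\]
Then $\langle1,\mathcal{H}1\rangle=z_m$, and $h$ is no larger than either of its factors. For every $j$, with indices modulo $j$,
\begin{align*}
z_{jm}&=\int\prod_{l=1}^jT(u_l,v_l)\,T^{(m-1)}(v_l,u_{l+1})
\ \ge\int\prod_{l=1}^jh(u_l,v_l)\,h(u_{l+1},v_l)\\
&=\tr(\mathcal{H}\mathcal{H}^*)^j\ \ge\ \|\mathcal{H}\|^{2j}\ \ge\ z_m^{2j}.
\end{align*}
Along these rings the cost is $O(M)$, contradicting Theorem~\ref{thm:ring}.
\end{proof}

The second paragraph of the proof uses only bounded range and identical cells. So it also excludes any local Gibbs field with identical bounded weights and a finite reference measure. We simply draw the field and the outcomes independently, and treat the rescaled weights as probabilities of `yes'.\footnote{Rings have been used before to defeat classical models of bounded range \emph{without} selection \cite{BCEEP07,BGK18}. Those arguments use parity constraints, which selection can enforce cheaply, as in our game without dice. The difficulty of tracking a qubit through many rotations with a small classical memory is due to Galv\~ao and Hardy \cite{GH03}. Here the memory is unrestricted, and the bound falls on the selection.}

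\section{Blueprints}

What if we do let the rules depend on a bound on the size of the experiment? Then the mechanism can do everything. Each wire carries a guess at the whole experiment, each device checks its own part of the guess, and one source applies the Born rule. The only danger is the one in Proposition~\ref{prop:small}, that a large experiment is mistaken for a smaller one wrapped round several times. We can make that mistake as unlikely as we please.

\begin{theorem}\label{thm:blue}
For every $n$ and $0<\eps<1$, there is a finite rulebook with error at most $\eps$ on all experiments with at most $n$ devices. It uses $O(n\log n)$ bits per wire, independently of $\eps$.
\end{theorem}

\begin{proof}
A \emph{blueprint} is an experiment $B$, with devices numbered $1,\dots,h$ for some $h\le n$, together with a list $o^B$ of outcomes. A hidden state is a blueprint with one marked wire. There are $n^{O(n)}$ of these, since the catalogue is finite.

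A device has weight zero unless all its ports carry the same blueprint, and the marked wires are, port by port, those of a device in the blueprint with the same type and outcome. In that case its weight is $1$, with one exception. If it matches the lowest-numbered source of $B$, its weight is $\eps P_B(o^B)$, where $P_B$ is the quantum distribution for $B$.

Take a real experiment with $g\le n$ devices, and a configuration of positive weight. By connectedness there is a single blueprint. Matching defines a map $f$ from real devices to devices of $B$, which preserves types and wiring. Following a wire of $B$ gives a bijection between the preimages of its two ends. So all devices of $B$ have the same number $j$ of preimages, and $g=jh$. The weight is $(\eps P_B(o^B))^j$. The map $f$ determines $B$, and $f$ and $o^B$ determine the configuration.

For $j=1$ there are exactly $g!$ maps, and together they give the real outcome list $o$ the weight $g!\,\eps P(o)$. For each $j\ge2$ there are at most $g!/(j!)^h\le g!/j!$ maps, each of weight at most $\eps^j$ after summing over $o^B$. These contribute at most $g!\sum_{j\ge2}\eps^j/j!\le g!\,\eps^2$. So $Q$ is a mixture of $P$ with another distribution, which has weight at most $\eps$.
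\end{proof}

By Lemma~\ref{lem:back}, retrocausality and initial control therefore suffice for every finite quantum experiment, to any accuracy.

If we admit blueprints of all sizes, the same proof gives one countable rulebook with error at most $\eps$ on \emph{all} experiments. Quantum theory is then recovered uniformly as $\eps\to0$, much as the Schulman model recovers Bell correlations in a limit \cite{WA20}. This does not conflict with Theorem~\ref{thm:nolaw}, because these weights cannot be normalised to give an unconstrained ensemble.

\section{How big a crystal ball?}

A blueprint on every wire looks extravagant. Wharton and collaborators have argued that a few local variables per qubit may be enough to underpin any circuit \cite{WSALS24}. We now show that, measured in information, the blueprints are close to optimal.

Let Alice and Bob share $k$ Bell pairs, and put $N=2^k$. Alice's apparatus tosses $N$ coins to get $x\in\{\pm1\}^N$. She applies the diagonal unitary with entries $x$, applies a Hadamard gate to each qubit, and measures to get $a\in\{0,1\}^k$. Bob does the same, with $y$ and $b$. For $i\in\{0,1\}^k$ define
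\[
X_i=x_i(-1)^{a\cdot i},\qquad Y_i=y_i(-1)^{b\cdot i},\qquad S=\langle X,Y\rangle/\sqrt N.
\]
Then $P(a,b|x,y)=S^2/N^2$, and so $P(X,Y)=4^{-N}S^2$. It follows that
\begin{equation}\label{eq:qcos}
\E_P\cos\theta S=-\frac{d^2}{d\theta^2}\cos^N\!\frac{\theta}{\sqrt N}\ \longrightarrow\ (1-\theta^2)e^{-\theta^2/2}.
\end{equation}

This experiment is due to Brassard, Cleve and Tapp \cite{BCT99}. Montanaro proved that approximating it by \emph{communication} takes $\Omega(N)$ bits \cite{Montanaro19}. Anselm, Ding, Gilboa and Grewal recently obtained the same bound for a related search problem, by showing that short protocols leave Gaussian fluctuations in inner products like $S$ \cite{ADGG26}. We exploit the same phenomenon. We need it in a form that allows selection, and measures the information in a hidden variable of any type.

\begin{theorem}\label{thm:info}
There is a constant $c>0$ such that the following holds for large $k$. Suppose a model gives $(x,a,y,b)$ with error at most $1/10$, and has a variable $\lambda$ given which $(x,a)$ and $(y,b)$ are independent. Then $I(\lambda;x,y)\ge c\,2^k$.

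Consequently, for a suitable fixed catalogue of qubit devices, any finite rulebook with error at most $1/10$ on all experiments with at most $n$ devices uses $\Omega(n/\log n)$ bits per wire.
\end{theorem}

The independence assumption says that $\lambda$ includes everything passing between the two sides, in either direction of time. The proof rests on an inequality of Bell's type, which \eqref{eq:qcos} violates at $\theta=\sqrt3$.

\begin{lemma}\label{lem:cos}
Let $N\ge8$ and $0<\delta\le1$. Suppose $X,Y\in\{\pm1\}^N$ are independent given $\lambda$, and both $H(X|\lambda)$ and $H(Y|\lambda)$ are at least $N(\ln2-\delta)$. Then
\[
\big(\E\cos(\sqrt3\,S)\big)^2\le e^{-3}+33\,\delta^{1/4}+\sqrt{2/N}.
\]
\end{lemma}

\begin{proof}
We use two standard facts \cite[Chs.~4, 5]{BLM13}. The first is the variational inequality $\E_\nu f\le\KL(\nu\|\mu)+\ln\E_\mu e^f$. The second concerns the uniform distribution on $\{\pm1\}^N$. If $\sum_i(F(v)-F(v^{(i)}))^2\le\ell^2$ for all $v$, where $v^{(i)}$ is $v$ with coordinate $i$ flipped, then $\ln\E e^{s(F-\E F)}\le s^2\ell^2/4$ for $s>0$. Together they give
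\begin{equation}\label{eq:transport}
\E_\nu F\le\E_{\rm unif}F+\ell\sqrt{\KL(\nu\|\mathrm{unif})}.
\end{equation}

Put $\theta=\sqrt3$ and $\tau=\sqrt\delta$. Condition on a value of $\lambda$, and let $X$ and $Y$ then have entropies $N(\ln2-\delta_1)$ and $N(\ln2-\delta_2)$. Let $W=\sqrt\tau X+g$, with $g$ an independent standard Gaussian vector. Let $X'$ be a conditionally independent copy of $X$ given $W$.\footnote{Splitting a distribution by a noisy Gaussian observation is an idea from Eldan's stochastic localisation \cite{Eldan20}.} For $v\in\mathbb{R}^N$ define
\[
F(v)=\E\cos\frac{\theta\langle X-X',v\rangle}{\sqrt N}
=\E\,\Big|\E\big[e^{i\theta\langle X,v\rangle/\sqrt N}\,\big|\,W\big]\Big|^2 .
\]
By Jensen's inequality, $|\E e^{i\theta S}|^2\le\E F(Y)$.

The vector $g'=W-\sqrt\tau X'$ is also standard Gaussian, and $\sqrt\tau(X-X')=g'-g$. So $\E\langle X-X',v\rangle^2\le4|v|^2/\tau$, and $|\nabla F|\le2\theta/\sqrt{\tau N}$. Also $|\partial_i^2F|\le4\theta^2/N$. By Taylor's theorem we may take $\ell=4\theta/\sqrt{\tau N}+8\theta^2/\sqrt N$ in \eqref{eq:transport}, obtaining
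\[
\E F(Y)\le\E_{\rm unif}F+4\theta\sqrt{\delta_2/\tau}+8\theta^2\sqrt{\delta_2}.
\]

Let $\eta=\langle X,X'\rangle/N$, with positive part $\eta_+$. Using $0\le\cos t\le e^{-t^2/2}$ on $[0,\pi/2]$, and then convexity,
\[
\E_{\rm unif}F=\E\Big(\cos\frac{2\theta}{\sqrt N}\Big)^{N(1-\eta)/2}\le\E e^{-\theta^2(1-\eta)}\le e^{-\theta^2}+\E\eta_+ .
\]
The Gaussian capacity bound gives $I(X;X')\le I(X;W)\le\tau N/2$. So the law of $(X,X')$ has relative entropy at most $N(\delta_1+\tau/2)$ to the law in which $X$ is replaced by an independent uniform vector. Under that law $\E e^{sN\eta_+}\le2e^{s^2N/2}$. The variational inequality, optimised over $s$, gives $\E\eta_+\le\sqrt{2\delta_1+\tau}+\sqrt{2/N}$.

Finally, average over $\lambda$. The means of $\delta_1$ and $\delta_2$ are at most $\delta$, so Jensen's inequality bounds $(\E\cos\theta S)^2$ by $e^{-3}+(\sqrt3+4\sqrt3+24)\delta^{1/4}+\sqrt{2/N}$.
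\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:info}]
Let $\Gamma$ be the event that $X$ and $Y$ each take a value whose marginal $Q$-probability is at most $N2^{-N}$. Their $P$-marginals are uniform, so $P(\Gamma)\ge1-2/N$, and $Q(\Gamma)\ge1/2$. Let $Q'$ be $Q$ conditioned on $\Gamma$. Since $\Gamma$ is a product event, $X$ and $Y$ remain independent given $\lambda$.

Apply the error bound to the function $1_\Gamma\cos(\sqrt3S)$. By \eqref{eq:qcos},
\[
\big|\E_{Q'}\cos(\sqrt3S)\big|\ge2e^{-3/2}-\tfrac15-o(1).
\]
For large $N$ the square of this exceeds $0.06$, while $e^{-3}<0.05$. By Lemma~\ref{lem:cos}, one of the two vectors, say $X$, has $H_{Q'}(X|\lambda)\le N(\ln2-\delta_0)$ for an absolute constant $\delta_0>0$. No value of $X$ has $Q'$-probability above $2N2^{-N}$, so $I_{Q'}(\lambda;X)\ge\delta_0N-\ln(2N)$. As $\Gamma$ is determined by $(X,Y)$, and $(a,b)$ consists of $2k$ bits,
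\[
I_Q(\lambda;x,y)+2k\ln2\ \ge\ I_Q(\lambda;X,Y)\ \ge\ Q(\Gamma)\,I_{Q'}(\lambda;X).
\]
This proves the first claim.

For the second, we build the experiment from $O(N)$ devices. With NOT and Toffoli gates and fresh qubits, Alice computes the indicator of each of her $N$ basis states, along a binary tree of prefixes. To each of these $N$ qubits she applies a device that performs $I$ or $\sigma_z$ at random, and records which. She then undoes the computation. This implements her random diagonal unitary, and Bob does likewise.

Let $\lambda$ be the hidden states on the $k$ wires from the Bell sources to Alice. By \eqref{eq:rule}, the two sides are independent given $\lambda$. So $k\ln|\Lambda|\ge c\,2^k$. Take the largest $k$ for which at most $n$ devices are needed.
\end{proof}

We can also treat Alice's $k$ qubits as one wire of dimension $d=2^k$, and likewise Bob's. The experiment is then loop-free, and the same bound shows that the factor $d$ in Theorem~\ref{thm:tree} is optimal.

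\section{Signalling, and ways out}

We can now give the standing of E=CCC, read as a claim about local mechanisms.

\begin{enumerate}
\item For \textbf{loop-free experiments}, one simple rule is exact.
\item For \textbf{all experiments up to a given size}, retrocausality and initial control suffice to any accuracy. Some wires must carry almost as much information as a description of the whole experiment.
\item For \textbf{experiments of unlimited size}, no fixed local law suffices. In the ring game, the selection needed per source grows as $\ln M$.
\end{enumerate}

Do our models permit signalling? Their observable probabilities are the quantum ones, exactly or to within $\eps$, so a change of setting can shift a distant or earlier probability by at most $2\eps$. As in \cite{PW22}, this depends on the hidden variables staying hidden. We have put the Born rule into the weights by hand, so we have neither derived it nor answered the charge of fine-tuning \cite{WS15}. And our lower bounds concern the ideal predictions of quantum theory at large sizes. They are not proposals for a practical test.

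What options remain for a defender of the mechanism? She can let the rules depend on size or position. She can define her theory by a limit, or by weights with no unconstrained ensemble behind them, and Theorem~\ref{thm:blue} shows that this can work. But Theorem~\ref{thm:ring} applies to every bounded-range model along the way to a limit. She can impose constraints of probability zero, for which she needs a further rule of conditioning. She can give each cell infinitely many variables, so that influence zigzags round a whole ring before any constraint is imposed. In all these cases Theorem~\ref{thm:info} still applies, provided the variables between the two sides screen them off from each other.

Finally, she can adopt the operational reading in \cite{PW25}, which describes entanglement as selection without offering a mechanism. Our results do not contradict that description. They show that selection cannot be the only source of the long-range correlations, because the ensemble from which the selection is made already has no classical model of bounded range.

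\end{document}
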